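\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathcal{Z}_3}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hchi}{\hat{\chi}}
\newcommand{\hpsi}{\hat{\psi}}

\begin{document}

\title{An Elementary Proof of the Multimatroid Characterization of Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brijder and Traldi proved that the isotropic 3-matroid of a circle graph is representable over every field, and that for any other simple graph it is representable only in characteristic 2. Their proof rests on Bouchet's circle graph obstructions theorem and on the theory of signed interlacement matrices. We give a self-contained proof that uses neither. In one direction, the rank of a subtransversal is a difference of ranks of incidence matrices. In the other, a representation satisfies a cubic identity, and a dimension count applied to this identity shows where to draw each chord.
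\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph with vertex set $V$, and $n=|V|\geq 1$. We write $N(v)$ for the set of neighbors of $v$, $X+v$ for $X\cup\{v\}$, and $N[v]$ for $N(v)+v$. The path with four vertices is $P_4$. The 4-regular graphs we meet may have loops and parallel edges.

\begin{definition}
A \emph{chord diagram} $D$ on $V$ consists of $2n$ distinct points $v^+,v^-$ ($v\in V$) on an oriented circle. These two points are the \emph{ends} of the chord $v$. In the \emph{interlacement graph} $\II(D)$, two elements of $V$ are adjacent when their chords cross. The graphs $\II(D)$ are the \emph{circle graphs}.
\end{definition}

Euler systems of 4-regular graphs define the same class, since the circuits of an Euler system can be written one after another around a single circle.

\begin{definition}
Let $A(G)$ be the adjacency matrix of $G$ over $GF(2)$, and let
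\[
IAS(G)=\begin{pmatrix} I & A(G) & I+A(G)\end{pmatrix}.
\]
The $v$ columns of the three blocks are indexed by \emph{elements} $\phi_v,\chi_v,\psi_v$. A \emph{subtransversal} is a set containing at most one element at each vertex. The \emph{isotropic 3-matroid} $\ZZ(G)$ assigns to each subtransversal its rank in $IAS(G)$.
\end{definition}

\begin{definition}
A \emph{representation} of $\ZZ(G)$ over a field $\FF$ assigns to the elements vectors in an $\FF$-vector space, so that every subtransversal has the rank prescribed by $\ZZ(G)$. To \emph{rescale} it is to multiply its vectors by nonzero scalars.
\end{definition}

We use one symbol for an element and its vector. There is no restriction on the dimension of the vector space. Our subject is the following result.

\begin{theorem}[Brijder and Traldi \cite{BT}]\label{main}
For a simple graph $G$, these conditions are equivalent.
\begin{enumerate}
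\item $G$ is a circle graph.
\item $\ZZ(G)$ has a representation over every field.
\item $\ZZ(G)$ has a representation over at least one field of characteristic $\neq 2$.
\end{enumerate}
\end{theorem}

In \cite{BT}, the implication $1\Rightarrow 2$ is proved with signed interlacement matrices, touch-graphs, Kotzig's theorem and a case analysis of the effect of changing the Euler system. A sequel \cite{BTU} strengthens Condition 2 to a form of total unimodularity. The implication $3\Rightarrow 1$ is obtained in \cite{BT} by testing the three obstructions of Bouchet \cite{Bco}, so most of its difficulty lies in the long proof of Bouchet's theorem.

Here $1\Rightarrow 2$ takes two paragraphs, and $3\Rightarrow 1$ is proved by constructing the chord diagram. No earlier characterization of circle graphs is used. We assume only basic linear algebra, including the fact that over every field, the incidence matrix of a directed graph with $p$ vertices and $k$ components has rank $p-k$. The known facts about prime graphs that we need are proved in full.

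The paper is arranged as follows. Section~\ref{sec:diagrams} contains the proof of $1\Rightarrow 2$. In Section~\ref{sec:prime} we set up an induction on prime graphs, in Section~\ref{sec:cubic} we derive the cubic identity, and in Section~\ref{sec:insert} we use it to insert a chord. The proof is completed in Section~\ref{sec:complete} and illustrated in Section~\ref{sec:example}. Section~\ref{sec:naji} describes what the argument owes to work on Naji's theorem.

\section{Representations from chord diagrams}\label{sec:diagrams}

In this section we represent $\ZZ(\II(D))$ over an arbitrary field $\FF$. The representation is a coordinate-free version of those in \cite{BT,BTU}, and computing ranks by detaching vertices goes back to Bouchet \cite{Bmm}.

Identify the two ends of each chord of $D$. The $2n$ \emph{arcs} between consecutive ends become the edges of a connected 4-regular directed graph $F=F(D)$ on $V$, and the circle becomes an Euler circuit. The four half-edges at $w$ can be divided into two pairs in three ways. Call these pairings $\phi_w$ (the one the circuit follows), $\psi_w$ (the one that pairs the incoming half-edges) and $\chi_w$ (the third).

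Let $U(D)$ be the $\FF$-vector space generated by the half-edges, with the relations that the two halves of each edge sum to $0$ and the four half-edges at each vertex sum to $0$. To a pairing we assign the sum of one of its pairs, which is well defined up to sign. Explicitly, identify each arc with its initial half. If $a,b$ are the arcs entering and leaving $w^+$, and $c,d$ are those entering and leaving $w^-$, then
\begin{equation}\label{vectors}
a+c=b+d,\qquad \phi_w=b-a,\qquad \chi_w=a-d,\qquad \psi_w=a+c.
\end{equation}

\begin{proposition}\label{forward}
Over every field, the vectors \eqref{vectors} represent $\ZZ(\II(D))$.
\end{proposition}

\begin{proof}
The space $U(D)$ is $\FF^{E(F)}$ modulo the rows of the incidence matrix of $F$. Given a subtransversal $S$, form $F_S$ by replacing each vertex at which $S$ has an element with two vertices of degree 2, according to that pairing. The rows of the incidence matrix of $F_S$ span the same subspace of $\FF^{E(F)}$ as the rows for $F$ together with $S$. So the rank of $S$ in $U(D)$ is the difference of the ranks of these two incidence matrices, and it does not depend on $\FF$.

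We may therefore take $\FF=GF(2)$. Then the two arcs at either end of a chord $v$ differ by $\phi_v$, so $U(D)$ is spanned by one arc and the $\phi_v$. As $\dim U(D)=2n-(n-1)=n+1$, the $\phi_v$ are independent. On the way from $a$ to $d$ we pass one end of each chord that crosses $w$, and an even number of ends of every other chord. Hence $\chi_w=\sum_{v\in N(w)}\phi_v$. Also $\psi_w=b+d=\phi_w+\chi_w$. These are the columns of $IAS(\II(D))$.
\end{proof}

\begin{definition}
A representation of $\ZZ(G)$ is \emph{standard} if, after rescaling, it is the image of the vectors \eqref{vectors} under a linear map on $U(D)$, for some $D$ with $\II(D)=G$.
\end{definition}

Let $\sigma_v$ be the function on the circle that is $1$ strictly between $v^+$ and $v^-$, and $-1$ strictly between $v^-$ and $v^+$. The letter $\eps$ will denote a sign.

\begin{lemma}\label{sides}
In characteristic $\neq 2$, a representation of $\ZZ(G)$ is standard if and only if, after rescaling, there are a vector $\omega$ and a diagram $D$ with $\II(D)=G$ such that
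\begin{equation}\label{star}
\psi_w+\eps\chi_w=\omega+\sum_{v\neq w}\sigma_v(w^\eps)\phi_v\qquad\text{for every end }w^\eps.
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{vectors} for $2a,2b,2c,2d$. We find that a representation is a linear image of \eqref{vectors} exactly when there are vectors $u_e$, one for each arc, such that the arcs leaving and entering $w^\eps$ carry
\[
\psi_w+\eps\chi_w+\eps\phi_w\qquad\text{and}\qquad\psi_w+\eps\chi_w-\eps\phi_w,
\]
respectively. In that case $u_e-\sum_v\sigma_v(e)\phi_v$ does not change when we pass an end. Call it $\omega$, and average over the two arcs at $w^\eps$ to get \eqref{star}. Conversely, given \eqref{star}, take $u_e=\omega+\sum_v\sigma_v(e)\phi_v$.
\end{proof}

\section{Local complementation and prime graphs}\label{sec:prime}

The combinatorial results of this section are known; see \cite{Bis,Bpr,Tb}.

\begin{definition}
The \emph{local complement} $G^v$ is obtained from $G$ by complementing the subgraph induced by $N(v)$. Graphs related by a sequence of these operations are \emph{locally equivalent}. The \emph{cut-rank} $\rho(X)=\rho(V\setminus X)$ is the rank of the $X\times(V\setminus X)$ submatrix of $A(G)$. We call $X$ a \emph{split} if $\rho(X)\leq 1$ and $2\leq|X|\leq n-2$, and we call $G$ \emph{prime} if $n\geq 4$ and there is no split.
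\end{definition}

A prime graph is connected, is not complete, and has minimum degree at least 2.

Regard $\phi,\chi,\psi$ as the nonzero elements of $K=GF(2)^2$, so that subtransversals are the vectors of $K^V$. Summing columns of $IAS(G)$ is then a linear map from $K^V$ onto $GF(2)^V$. Its kernel $L$, the isotropic system of $G$, has the basis
\[
\ell_v=\chi_v+\sum_{w\in N(v)}\phi_w\qquad(v\in V).
\]
A subtransversal is dependent exactly when it contains a nonzero member of $L$. Let $L(X)$ consist of the members of $L$ supported in $X$. These are the sums of $\ell_v$ over those subsets of $X$ whose rows in $A(G)$ sum to $0$ outside $X$, so
\begin{equation}\label{dimL}
\dim L(X)=|X|-\rho(X).
\end{equation}
Any two members of $L$ are \emph{orthogonal}: they take different nonzero values at an even number of vertices. Indeed, the parity of this number is a bilinear form, and it vanishes on the basis.

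\begin{lemma}\label{local}
Interchange the names $\phi_v$ and $\psi_v$, and the names $\chi_w$ and $\psi_w$ for all $w\in N(v)$. This turns representations of $\ZZ(G)$ into representations of $\ZZ(G^v)$, and standard ones into standard ones. Also, $G$ and $G^v$ have the same cut-rank function.
\end{lemma}

\begin{proof}
The renaming takes the vectors $\ell_w$ ($w\notin N(v)$) and $\ell_w+\ell_v$ ($w\in N(v)$) to the basis of the isotropic system of $G^v$. So it preserves dependence of subtransversals, and by \eqref{dimL} it preserves cut-rank. If $G=\II(D)$, reverse the part of the circle between $v^+$ and $v^-$. The result is a diagram for $G^v$ with the same undirected 4-regular graph, hence the same space $U(D)$. Only the Euler circuit changes, and the pairings are renamed as stated.
\end{proof}

For $n\geq 6$ the next proposition is Bouchet's reduction theorem \cite[Theorem~3.2]{Bpr}. The uncrossing step in the proof is a familiar one; compare \cite[Lemma~4.4]{O}.

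\begin{proposition}\label{chain}
If $G$ is prime, then some locally equivalent graph $G'$ has a vertex $z$ such that $G'-z$ is prime or is $P_4$.
\end{proposition}

\begin{proof}
Choose $v$ with $N[v]\neq V$. As $N(v)$ is not a split, some $x\notin N[v]$ has a neighbor $a$ and a non-neighbor $b$ in $N(v)$. Then $x,a,v,b$ is an induced path in $G$ or $G^v$. This settles $n=5$. It also excludes $n=4$, because $P_4$ has a split.

Suppose that $n\geq 6$ and the proposition fails. Fix a vertex $v$. Any nonzero $\tau\in K$ can be renamed $\phi$ at $v$, by complementing at a neighbor of $v$ and at $v$ as needed. If $G'$ is the resulting graph, then $G'-v$ has a split $X$, with complement $Y$. Neither is a split of $G'$, so $\rho(X)=\rho(Y)=2$, and some sum of rows of $A(G')$ indexed by $X$ is $0$ on $Y$ and $1$ at $v$. Thus $L(X+v)$ has a member with value $\tau$ at $v$. So does $L(Y+v)$, and by orthogonality no other nonzero value at $v$ occurs in either space. Fix one such partition $(X,Y)$ for each $\tau$.

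Compare two of these partitions, $(X,Y)$ and $(X',Y')$. By orthogonality, each side of one meets each side of the other. The spaces $L(X+v)$ and $L(X'+v)$ have dimensions $|X|-1$ and $|X'|-1$. They intersect in $L(X\cap X')$, and both lie in $L((X\cup X')+v)$. So \eqref{dimL} gives
\[
\rho(X\cap X')+\rho(Y\cap Y')\leq 3.
\]
Hence $X\cap X'$ or $Y\cap Y'$ is a singleton. Likewise $X\cap Y'$ or $Y\cap X'$ is a singleton, so one of the four sides has size 2.

Consequently two of the three partitions have sides of size 2, say $\{b,a_1\}$ and $\{b,a_2\}$ with $a_1\neq a_2$. Call a member of $L$ a \emph{triangle} if its support has size 3. By \eqref{dimL}, no nonzero member has smaller support, and different triangles have different supports. We have triangles $t_1,t_2$ on $\{v,b,a_1\}$ and $\{v,b,a_2\}$. They differ at $v$, and therefore also at $b$. Let $(X,Y)$ be the third partition, with $b\in X$. Then $a_1,a_2\in Y$, so $t_1$ and $t_2$ show that
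\[
\dim L(Y+v+b)\geq\dim L(Y+v)+2.
\]
Thus $\rho(X\setminus\{b\})\leq 1$, and $X=\{b,a_3\}$ for some $a_3$. We now have triangles $t_i$ on $\{v,b,a_i\}$ for $i=1,2,3$, with three different values at $v$ and three different values at $b$.

Since $v$ was arbitrary, $a_1$ also lies in triangles with three different values there. Take one, $t$, that differs from $t_1$ at $a_1$. Its support contains $v$ or $b$ by orthogonality, but not both. At that vertex $t$ differs from $t_i$ for some $i\in\{2,3\}$, so its support contains $a_i$. At the other vertex of $\{v,b\}$, $t$ vanishes while $t_1$ and $t_i$ have independent values. So $t,t_1,t_i$ are independent members of $L(\{v,b,a_1,a_i\})$. By \eqref{dimL} this set of four vertices is a split, a contradiction.
\end{proof}

\section{A cubic identity}\label{sec:cubic}

In this section we put an arbitrary representation of $\ZZ(G)$ into a normal form.

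Passing to the quotient by $\phi_z$ gives a representation of $\ZZ(G-z)$: the new rank of $S$ is one less than the old rank of $S+\phi_z$, and in $IAS(G)$ the operation deletes row $z$. In this way a representation can be \emph{restricted} to any induced subgraph.

Let $\Phi_v$ be the span of $\{\phi_x\mid x\neq v\}$. Independent subtransversals and minimal dependent subtransversals of $IAS(G)$ give three facts (compare \cite[Section~2]{BT}).
\begin{enumerate}[(a)]
\item The $\phi_v$ are independent, and $\chi_w=\sum_vA_{vw}\phi_v$ for a matrix $A$ over $\FF$ in which $A_{vw}\neq 0$ exactly when $vw$ is an edge.
\item $\psi_v\notin\Phi_v$.
\item For each edge $vw$ there is a scalar $t_{vw}\neq 0$ such that $\psi_w-t_{vw}\psi_v$ is a combination of the $\phi_x$ with $x\in N[v]\mathbin{\triangle}N[w]$, all coefficients being nonzero.
\end{enumerate}
By (b), $t_{vw}$ is determined by the congruence $\psi_w\equiv t_{vw}\psi_v \pmod{\Phi_v}$, and $t_{wv}=t_{vw}^{-1}$. Restriction does not change the scalars $A_{vw}$ and $t_{vw}$.

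\begin{definition}
A representation is \emph{balanced} if every $t_{vw}$ is $1$. It is \emph{normalized} if in addition $A$ is skew-symmetric.
\end{definition}

\begin{lemma}\label{equations}
If $G$ is connected and the representation is balanced, then there are a unique vector $\omega$ and a unique matrix $B$ with zero diagonal such that $\psi_w=\omega+\sum_vB_{vw}\phi_v$ for all $w$. Moreover:
\begin{enumerate}[(i)]
\item $B_{xw}=0$ if $w\in N[x]$, and $B_{xw}\neq 0$ if $w$ is at distance 2 from $x$;
\item $B_{xv}=B_{xw}$ if $vw$ is an edge of $G-N[x]$;
\item $B_{uw}A_{wv}+B_{wu}A_{uv}=0$ if $u,v,w$ is an induced path.
\end{enumerate}
\end{lemma}

\begin{proof}
By (c) and connectedness, every difference $\psi_w-\psi_x$ lies in the span of the $\phi$ vectors. We must take $B_{xw}$ to be the coefficient of $\phi_x$ in $\psi_w-\psi_x$. Then the coefficient of $\phi_x$ in $\psi_w-\psi_v$ is $B_{xw}-B_{xv}$, so $\psi_w-\sum_xB_{xw}\phi_x$ does not depend on $w$. For an edge $vw$, (c) says that $B_{xv}\neq B_{xw}$ exactly when one of $v,w$ lies in $N[x]$ and the other does not. This gives (i) and (ii).

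For (iii), restrict to $\{u,v,w\}$. If (iii) fails, then
\[
\psi_u-\psi_w=B_{wu}\phi_w-B_{uw}\phi_u\qquad\text{and}\qquad\chi_v=A_{uv}\phi_u+A_{wv}\phi_w
\]
span the plane $\Phi_v$. As $\{\psi_u,\chi_v,\psi_w\}$ is dependent, it follows that $\psi_u\in\Phi_v$. But $\psi_u\equiv\psi_v\pmod{\Phi_v}$, so this contradicts (b).
\end{proof}

By uniqueness, restriction to a connected induced subgraph does not change the entries of $B$.

\begin{lemma}\label{normalize}
Suppose $G$ and $G-z$ are connected. If the restriction of a representation to $G-z$ is normalized, then the representation can be normalized by rescaling $\psi_z$ and $\chi_z$.
\end{lemma}

\begin{proof}
We must show that $t_{zy}$ and $A_{zy}/A_{yz}$ do not depend on $y\in N(z)$. Two neighbors of $z$ are joined by an induced path in $G-z$, which we may cut at every neighbor of $z$. So it suffices to compare the ends of a path $1,\dots,j$ ($j\geq 2$) that forms an induced cycle with $z$. We make the comparisons in the restriction to this cycle.

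Apply Lemma~\ref{equations} to the path. Modulo $\phi_z$, (i) and (ii) give
\[
\psi_1-\psi_j\equiv\sum_{i=1}^j(B_{i1}-B_{ij})\phi_i=\sum_{i=2}^{j-1}\bigl(B_{i+1,i-1}\phi_{i+1}-B_{i-1,i+1}\phi_{i-1}\bigr),
\]
and by (iii) the $i$th term on the right is a multiple of $\chi_i$. Let $T=\{\psi_1,\chi_2,\dots,\chi_{j-1},\psi_j\}$. In the $IAS$ matrix of the cycle, the columns of $T$ sum to $0$. The first $j-1$ of them are independent together with $\phi_z$, since they are triangular on rows $2,\dots,j$. Hence $T+\phi_z$ has larger rank than $T$, and $\phi_z$ is not in the span of $T$. The congruence above is therefore an equality. Thus $\psi_1-\psi_j\in\Phi_z$, that is, $t_{z1}=t_{zj}$.

We can now rescale $\psi_z$ to make the whole representation balanced. Index the cycle modulo $j+1$, with $z=0$. We claim that
\begin{equation}\label{product}
\prod_iA_{i+1,i}=\prod_i(-A_{i,i+1}).
\end{equation}
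For $j=2$ this says $\det A=0$, which holds because $\{\chi_0,\chi_1,\chi_2\}$ is dependent. For $j\geq 3$, (i) and (ii) show that $B_{iw}$ has one value $b_i\neq 0$ for all vertices $w\notin N[i]$ of the cycle. By (iii), $b_{i-1}A_{i+1,i}=-b_{i+1}A_{i-1,i}$, and multiplying over $i$ gives \eqref{product}. The edges of $G-z$ cancel from \eqref{product} by skew-symmetry, leaving $A_{z1}/A_{1z}=A_{zj}/A_{jz}$.
\end{proof}

The vector $\omega$ may lie in the span of the $\phi_v$, so we replace $\omega$ and the $\phi_v$ with indeterminates $\eta$ and $\xi_v$. Put
\[
\hchi_w=\sum_vA_{vw}\xi_v,\qquad\hpsi_w=\eta+\sum_vB_{vw}\xi_v.
\]

\begin{proposition}\label{cubic}
If $G$ is connected and the representation is normalized, then
\[
\sum_{w\in V}\xi_w\hchi_w\hpsi_w=0.
\]
\end{proposition}

\begin{proof}
The terms containing $\eta$ cancel by skew-symmetry. The other terms are $A_{vw}B_{uw}\xi_u\xi_v\xi_w$, with $vw$ an edge and $u\notin N[w]$. If $uv$ is not an edge, the total coefficient of $\xi_u\xi_v\xi_w$ is $A_{vw}B_{uw}+A_{wv}B_{uv}$. If $uv$ is an edge, it is $A_{vw}B_{uw}+A_{vu}B_{wu}$. These vanish by skew-symmetry and parts (ii) and (iii) of Lemma~\ref{equations}, respectively.
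\end{proof}

\section{Inserting a chord}\label{sec:insert}

In this section $\operatorname{char}(\FF)\neq 2$. We begin with the base of the induction and an observation about edge cuts.

\begin{lemma}\label{base}
Every representation of $\ZZ(P_4)$ is standard.
\end{lemma}

\begin{proof}
Let the path be $1,2,3,4$, and normalize by applying Lemma~\ref{normalize} three times. For nonzero scalars $\kappa$ and $r_v$, replacing each $\phi_v$ with $\phi_v/r_v$ and each $\chi_v$ with $\kappa r_v\chi_v$ multiplies $A_{vw}$ by $\kappa r_vr_w$ and $B_{vw}$ by $r_v$. Choose $r_1,r_4$ to make $B_{13}=B_{42}=-1$, then the products $\kappa r_2,\kappa r_3$ to make $A_{12}=A_{34}=1$, and finally $\kappa$ to make $A_{23}=1$. By Lemma~\ref{equations}, $B_{vw}=-1$ for all distinct nonadjacent $v,w$. This is \eqref{star} for the diagram $1^+2^+1^-3^+2^-4^+3^-4^-$.
\end{proof}

\begin{lemma}\label{cuts}
Suppose $H=\II(D)$ is connected, and $Q$ is a nonempty proper subset of $V(H)$. Then at least four edges of $F(D)$ join $Q$ to its complement. If exactly four do, then the ends of the chords in $Q$ form two runs around the circle. In that case every $w\in V(H)\setminus Q$ has $N(w)\cap Q\in\{\varnothing,Q_1\}$, where $Q_1$ is the set of chords with an end in each run.
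\end{lemma}

\begin{proof}
The number of edges in question is twice the number of maximal runs. If there were one run, no chord in $Q$ would cross a chord outside $Q$. If there are two, a chord outside $Q$ either separates the runs or has both on one side.
\end{proof}

The next proposition is the heart of the proof. Row $z$ of $A$ and $B$ tells us on which side of the missing chord $z$ each existing end should lie. We show that this prescription changes on just two arcs, and put the ends of $z$ there.

\begin{proposition}\label{insert}
Suppose $G$ is prime, and $H=G-z$ is prime or is $P_4$. If the restriction to $H$ of a representation of $\ZZ(G)$ is standard, then the representation is standard.
\end{proposition}

\begin{proof}
Rescale so that the restriction satisfies \eqref{star} for a diagram $D$ of $H$. Crossing chords have $\sigma_v(w^+)=-\sigma_v(w^-)=-\sigma_w(v^+)$, so the restriction is normalized. By Lemma~\ref{normalize} we may suppose that the whole representation is normalized. For distinct $v,w\in V(H)$ we then have
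\begin{equation}\label{goal}
B_{vw}+\eps A_{vw}=\sigma_v(w^\eps).
\end{equation}
It suffices to add a chord $z$ so that, after rescaling at $z$, \eqref{goal} holds for all distinct $v,w\in V$. For then chords cross exactly when $A_{vw}\neq 0$, and Lemma~\ref{sides} applies.

Write $h=n-1$, $F=F(D)$ and $E=E(F)$. Define $s(w^\eps)=B_{zw}+\eps A_{zw}$ on the ends in $D$. For an arc $e$ from $p$ to $q$, define the \emph{jump} $J(e)=s(q)-s(p)$. Clearly $\sum_eJ(e)=0$. Let $R=\{e\in E\mid J(e)\neq 0\}$.

\medskip\noindent\emph{Step 1. A quadratic identity.}
Differentiate the identity of Proposition~\ref{cubic} with respect to $\xi_z$, and from now on set $\xi_z=0$. We obtain
\begin{equation}\label{derivative}
\hchi_z\hpsi_z+\sum_{w\neq z}\xi_w(A_{zw}\hpsi_w+B_{zw}\hchi_w)=0.
\end{equation}
For $e\in E$ let $u_e=\eta+\sum_{v\neq z}\sigma_v(e)\xi_v$. By \eqref{goal}, the arcs leaving and entering $w^\eps$ carry the linear forms
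\begin{equation}\label{inout}
u_{\mathrm{out}}=\hpsi_w+\eps\hchi_w+\eps\xi_w,\qquad u_{\mathrm{in}}=\hpsi_w+\eps\hchi_w-\eps\xi_w.
\end{equation}
Collecting terms by ends instead of arcs, and then using \eqref{derivative}, we find
\begin{equation}\label{quadratic}
\begin{split}
\sum_eJ(e)u_e^2
&=\sum_{w\neq z}\sum_\eps s(w^\eps)(u_{\mathrm{in}}^2-u_{\mathrm{out}}^2)\\
&=-4\sum_{w\neq z}\xi_w\sum_\eps(B_{zw}+\eps A_{zw})(\eps\hpsi_w+\hchi_w)
=8\hchi_z\hpsi_z.
\end{split}
\end{equation}
Differentiation with respect to $\eta$ gives
\begin{equation}\label{linear}
\sum_eJ(e)u_e=4\hchi_z.
\end{equation}
As $z$ has a neighbor, $\hchi_z\neq 0$. So $R\neq\varnothing$, and $|R|\geq 2$ because the jumps sum to $0$.

\medskip\noindent\emph{Step 2. There are exactly two nonzero jumps.}
A \emph{flow} is a vector in the kernel of the incidence matrix. By \eqref{inout}, substituting scalars for the $h+1$ indeterminates turns $(u_e)_{e\in E}$ into a flow on $F$, and different substitutions give different flows. The flow space of $F$ has dimension $h+1$, so every flow arises in this way.

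Let $k$ be the number of components of the spanning subgraph $F-R$. Its flow space has dimension $(2h-|R|)-h+k$, so the flows of $F$ project onto a subspace of $\FF^R$ of dimension $|R|-k+1$. The flows with $\hchi_z=0$ therefore project onto a subspace $M$ with $\dim M\geq|R|-k$. By \eqref{quadratic}, $M\subseteq M^\perp$ with respect to the nondegenerate bilinear form $\sum_{e\in R}J(e)f_eg_e$. Hence
\begin{equation}\label{count}
|R|-k\leq\dim M\leq|R|/2,\qquad\text{and so}\qquad|R|\leq 2k.
\end{equation}
If $k=1$ we are done. Suppose $k\geq 2$. By Lemma~\ref{cuts}, at least four edges of $R$ leave each component of $F-R$. By \eqref{count} exactly four do, $|R|=2k$, no edge of $R$ has both ends in one component, and $M=M^\perp$.

Let $Q$ be the vertex set of a component, and let $\Gamma_1,\Gamma_2$ be the open parts of the circle between its two runs. Every arc of $R$ lies in $\Gamma_1$ or $\Gamma_2$. For $v\in Q$ the function $\sigma_v$ is constant on each $\Gamma_i$, and the two constants differ exactly when $v\in Q_1$. By \eqref{linear},
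\[
4A_{vz}=\sum_eJ(e)\sigma_v(e)=\bigl(\sigma_v(\Gamma_1)-\sigma_v(\Gamma_2)\bigr)\sum_{e\subseteq\Gamma_1}J(e).
\]
So $N(z)\cap Q\in\{\varnothing,Q_1\}$, and by Lemma~\ref{cuts} the cut-rank of $Q$ in $G$ is at most 1. As $G$ is prime and $|V\setminus Q|\geq 2$, we have $|Q|=1$. This holds for every component. Thus $k=h$, $R=E$, $F$ has no loops, and $M$ consists of flows on $F$.

Now let $\delta$ be the row of a vertex $y$ in the incidence matrix of $F$. The vector $(\delta_e/J(e))_{e\in E}$ is orthogonal to all flows, so it lies in $M^\perp=M$ and is itself a flow. Its support consists of the four edges at $y$. Therefore each neighbor $y'$ of $y$ in $F$ is joined to $y$ by at least two edges, and at most four edges leave $\{y,y'\}$. By Lemma~\ref{cuts}, exactly two edges join $y$ to $y'$, and $\{y,y'\}$ is a split of $H$. So $y$ lies in two different splits of $H$ of size 2. This happens neither in a prime graph nor in $P_4$. We conclude that $k=1$ and $|R|=2$.

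\medskip\noindent\emph{Step 3. The new chord.}
Write $R=\{e,e'\}$, with $J(e)=-J(e')=2\lambda$. Replace $\phi_z$ with $\lambda\phi_z$ and $\chi_z$ with $\chi_z/\lambda$. The representation remains normalized and $s$ is divided by $\lambda$, so we may suppose $\lambda=1$. Then \eqref{linear} reads $u_e-u_{e'}=2\hchi_z$, and \eqref{quadratic} gives $u_e+u_{e'}=2\hpsi_z$. That is,
\[
u_e=\hpsi_z+\hchi_z,\qquad u_{e'}=\hpsi_z-\hchi_z.
\]
Put $z^+$ in $e$ and $z^-$ in $e'$. The coefficients of the $\xi_v$ give \eqref{goal} for $w=z$. In particular, the new chord crosses every $y\in N(z)$. On the ends in $D$, the functions $s$ and $\sigma_z$ have the same jumps, so they differ by a constant. For $y\in N(z)$,
\[
s(y^+)+s(y^-)=2B_{zy}=0=\sigma_z(y^+)+\sigma_z(y^-),
\]
so the constant is $0$. This is \eqref{goal} for $v=z$.
\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{sec:complete}

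\begin{corollary}\label{prime}
If $G$ is prime, then every representation of $\ZZ(G)$ in characteristic $\neq 2$ is standard.
\end{corollary}

\begin{proof}
By Lemma~\ref{local} and Proposition~\ref{chain}, we may suppose that some $G-z$ is prime or is $P_4$. The restriction to $G-z$ is standard, by induction on $n$ or by Lemma~\ref{base}. Now apply Proposition~\ref{insert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{forward} gives $1\Rightarrow 2$, and $2\Rightarrow 3$ is immediate. We prove $3\Rightarrow 1$ by induction on $n$. Since representations can be restricted, every proper induced subgraph of $G$ is a circle graph.

If $G$ is disconnected, write diagrams for its components one after another. The connected graphs with $n\leq 3$ have the diagrams $aa$, $abab$, $abacbc$ and $abcabc$. If $G$ is prime, Corollary~\ref{prime} provides a diagram.

Otherwise $G$ is connected and has a split $X$, with complement $Y$, and we use the usual composition of diagrams \cite{Bpr}. Choose an edge $xy$ with $x\in X$ and $y\in Y$. The edges between $X$ and $Y$ are exactly the pairs with one vertex in $N(y)\cap X$ and the other in $N(x)\cap Y$. The subgraphs induced by $X+y$ and $Y+x$ have diagrams, which we write as cyclic words $yW_1yW_3$ and $xW_2xW_4$. Then $W_1W_2W_3W_4$ is a diagram for $G$.
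\end{proof}

\section{An example}\label{sec:example}

Let $G$ be the 5-cycle $1,2,3,4,z$. Normalize a representation so that its restriction to $G-z$ is as in the proof of Lemma~\ref{base}, and $A_{z1}=1$. Lemma~\ref{equations} forces $A_{z4}=-1$, and $B_{vw}=-1$ for all distinct nonadjacent $v,w$. The function $s$ is as follows.
\[
\begin{array}{c|rrrrrrrr}
p&1^+&2^+&1^-&3^+&2^-&4^+&3^-&4^-\\\hline
s(p)&1&-1&-1&-1&-1&-1&-1&1
\end{array}
\]
Its two jumps produce the diagram $1^+z^-2^+1^-3^+2^-4^+3^-z^+4^-$.

Suppose we add a vertex $y$ adjacent to all five vertices, obtaining Bouchet's obstruction $W_5$. Lemma~\ref{equations}(iii) would require $A_{vy}=-A_{wy}$ for each nonadjacent pair $v,w$. These pairs form a cycle of length 5, so there is no representation in characteristic $\neq 2$.

\section{The connection with Naji's theorem}\label{sec:naji}

Naji \cite{N} characterized circle graphs by the solvability of three families of linear equations over $GF(2)$, in unknowns $\beta(v,w)$. If the off-diagonal entries of $A+B$ are signs $(-1)^{\beta(v,w)}$, then the skew-symmetry of $A$ and parts (ii) and (iii) of Lemma~\ref{equations} are exactly these equations. Brijder and Traldi \cite{BT} had already observed that the matrices they construct for circle graphs yield solutions. In an arbitrary representation the entries are not known to be signs, and our proof does not invoke Naji's theorem.

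The proof does borrow from two proofs of that theorem. Traldi \cite{Tn} also argues by induction on prime graphs, using Bouchet's reduction theorem. Geelen and Lee \cite{GL} also add one oriented chord at a time; they locate its ends by intersecting the sides prescribed by the other chords, and then analyze the ways in which the intersection can be empty. The ingredients that appear to be new here are the use of the cubic identity and the dimension count \eqref{count}, which take the place of that analysis and work over every field of characteristic $\neq 2$.

\end{document}
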